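\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Slow Scattering Propagation by Translations]
{A Short Proof That Scattering Energy Can Decay Arbitrarily Slowly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of F\"uhr and Getter that the energy remainder of wavelet and wavelet-like scattering networks can decay arbitrarily slowly, for a dense set of inputs in $L^2(\R^d)$. Their construction separates the components of a signal in frequency. We separate them in space, which makes all frequency separation estimates unnecessary. The argument recovers their statements with the same or better constants, and removes four of the six hypotheses of their general theorem. It also shows that every Parseval filter bank has either uniformly exponential or arbitrarily slow energy decay.
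\end{abstract}

\maketitle

\noindent\textbf{\small Keywords:} {\small Scattering transform; energy propagation; arbitrarily slow convergence; wavelets}

\noindent\textbf{\small 2020 Mathematics Subject Classification:} {\small 42C15; 42C40; 68T07}

\section{Introduction}

\subsection{Motivation and related work}

Mallat's scattering transform \cite{Mallat} models a convolutional neural network by a cascade of fixed filters, each followed by the modulus. Any implementation stops at some depth $N$, and the energy $W_N(f)$ of the input $f$ that is still in the network at this depth is lost. The decay of $W_N(f)$ therefore determines how many layers are needed.

Mallat proved that $W_N(f)\to0$ for a class of wavelets \cite[Theorem 2.6]{Mallat}. Getter \cite[Theorem 1.1]{Getter} recently extended this to all Parseval filter banks whose low-pass filter has nonzero mean. Exponential rates are known on all of $L^2(\R^d)$ for uniform covering frames \cite{CL}, and on Sobolev spaces for certain wavelets \cite{Waldspurger,WGB,FG}.

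F\"uhr and Getter \cite{FG} showed that for wavelets no rate at all is valid on the whole of $L^2(\R^d)$. They add up dilates of one signal, chosen so that the $k$th summand keeps a fixed part of its energy for $k$ layers. Since $W_N$ is nonlinear, the difficulty is to keep the summands from interfering. There is no interference between signals that activate disjoint sets of filters \cite[Lemma 2.3]{NT}, but for general filters such a separation is only approximate. Most of the work in \cite[Section 2]{FG} goes into choosing disjoint finite sets of filters along with the dilations, and into summing the resulting leakage errors. We know of no other proof in the literature. This leads to the question addressed here:

\smallskip
\textit{Can the summands be kept apart without any information on their frequency content?}

\subsection{Contributions}

They can, by translating them far away from each other. A translation does not change $W_N$, and distant signals pass through each path of the network almost independently (Lemma \ref{lem:translates}). A single induction then gives Theorem \ref{thm:main}: decay is arbitrarily slow as soon as $W_N$ fails to converge to zero uniformly on the unit sphere of $L^2(\R^d)$.

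In comparison with \cite{FG}, this has two consequences.
\begin{itemize}
\item The approximate super-additivity estimate, the almost orthogonality of dilates and the selection of filter sets \cite[Lemmas 2.1, 2.4, 2.5]{FG} are no longer needed. Neither are hypotheses (ii)--(v) of \cite[Theorem 2.2]{FG}.
\item The remaining hypothesis is also necessary, and the bound on the size of the perturbation is optimal (Remark \ref{rem:sharp}).
\end{itemize}

We do not rely on any result about scattering transforms, but several ideas are borrowed. The telescoping weights $E_k-E_{k+1}$, the closed sets in the category argument and the dilation argument of Proposition \ref{prop:dilation} come from \cite{FG}. The decoupling of distant translates is a standard device, in the spirit of the Brezis--Lieb lemma \cite{BL}, and the induction is of the classical gliding hump type. For powers of a \emph{linear} operator, the alternative between exponential and arbitrarily slow decay is well known; see M\"uller \cite{Muller} and \cite{BDH,BGM}. Theorem \ref{thm:main} is an analogue for the scattering cascade.

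\subsection{Structure of the paper}

Section \ref{sec:review} recalls the setting and three elementary properties of $W_N$. Section \ref{sec:slow} contains the proof of the main theorem. In Section \ref{sec:applications} we deduce the slow decay results of \cite{FG} in their original form, including the case of wavelets. The upper bounds for regular signals in \cite[Section 3]{FG} are a separate matter and are not discussed.

\subsection{Notation}

Let $d\in\N=\{1,2,\dots\}$. We write $L^2=L^2(\R^d)$ for the complex Lebesgue space, $\norm{\cdot}_2$ for its norm, and $\widehat f(\xi)=\int f(y)e^{-2\pi i\langle y,\xi\rangle}\,\mathrm{d}y$ for the Fourier transform. Translations and normalized dilations are
\[
T_xf:=f(\cdot-x),\qquad D_A^rf:=|\det A|^{1/r}f(A\,\cdot),
\]
where $x\in\R^d$, $A\in\GL_d(\R)$ and $r\in\{1,2\}$. The smallest singular value of $A$ is $\sigma_{\min}(A)$. A \emph{rate} is a nonincreasing sequence $E=(E_N)_{N\in\N}$ of positive numbers that tends to zero. A set is \emph{meager} if it is a countable union of nowhere dense sets.

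\subsection{A brief review of the energy remainder}\label{sec:review}

As in \cite{FG}, we fix a countable family $\{\chi\}\cup\Psi\subset L^1(\R^d)\cap L^2(\R^d)$ that is a \emph{semi-discrete Parseval frame}:
\begin{equation}\label{eq:parseval}
\norm{f*\chi}_2^2+\sum_{\psi\in\Psi}\norm{f*\psi}_2^2=\norm f_2^2\qquad(f\in L^2).
\end{equation}
By Plancherel's theorem, this means that $|\widehat\chi|^2+\sum_{\psi\in\Psi}|\widehat\psi|^2=1$ almost everywhere.

Put $U[\psi]f:=|f*\psi|$, and $U[p]:=U[\psi_N]\cdots U[\psi_1]$ for a path $p=(\psi_1,\dots,\psi_N)$. The empty path acts as the identity. For a countable set $\Phi$ of filters and $N\in\N_0$, the \emph{energy remainder} is
\[
W_N[\Phi](f):=\sum_{p\in\Phi^N}\norm{U[p]f}_2^2 .
\]
Directly from the definition, $W_N[\Phi](cf)=|c|^2W_N[\Phi](f)$ for $c\in\C$, and
\begin{equation}\label{eq:recursion}
W_{M+N}[\Phi](f)=\sum_{p\in\Phi^M}W_N[\Phi](U[p]f).
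\end{equation}
We abbreviate
\[
W_N:=W_N[\Psi],\qquad w_N:=\sup_{\norm f_2=1}W_N(f).
\]
The next lemma records standard consequences of nonexpansiveness (cf.\ \cite[Proposition 2.5]{Mallat}) and of \eqref{eq:recursion}.

\begin{lemma}\label{lem:basic}
For all $f,h\in L^2$ and $M,N\in\N_0$,
\begin{enumerate}
\item[a)] $W_{N+1}(f)\le W_N(f)\le\norm f_2^2$;
\item[b)] $|W_N(f)^{1/2}-W_N(h)^{1/2}|\le\norm{f-h}_2$, so that $W_N$ is continuous;
\item[c)] $w_{M+N}\le w_Mw_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:parseval}, all $u,v\in L^2$ satisfy
\begin{equation}\label{eq:nonexpansive}
\sum_{\psi\in\Psi}\norm{U[\psi]u-U[\psi]v}_2^2\le\sum_{\psi\in\Psi}\norm{(u-v)*\psi}_2^2\le\norm{u-v}_2^2 .
\end{equation}
Hence $\sum_{p\in\Psi^N}\norm{U[p]f-U[p]h}_2^2$ is nonincreasing in $N$, with value $\norm{f-h}_2^2$ at $N=0$. Taking $h=0$ gives a), and the triangle inequality in $\ell^2(\Psi^N;L^2)$ gives b). By homogeneity, \eqref{eq:recursion} yields $W_{M+N}(f)\le w_NW_M(f)$, which gives c).
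\end{proof}

\section{Slow Propagation by Spatial Separation}\label{sec:slow}

We first describe the idea. Given a rate $E$, take signals $h_k$ that still carry energy $E_k-E_{k+1}$ at depth $k$, and hence at every depth $N\le k$. If $W_N$ were additive, their sum would carry at least $\sum_{k\ge N}(E_k-E_{k+1})=E_N$ at depth $N$. The following lemma supplies the required half of additivity, up to an arbitrarily small error, once the signals are moved apart.

\begin{lemma}\label{lem:translates}
For all $f,h\in L^2$ and $N\in\N$,
\[
\liminf_{|x|\to\infty}W_N(f+T_xh)\ge W_N(f)+W_N(h).
\]
\end{lemma}

\begin{proof}
Let $o(1)$ stand for any term that tends to zero in $L^2$ as $|x|\to\infty$. For $u,v\in L^2$, we have
\begin{equation}\label{eq:apart}
|u+T_xv|=|u|+T_x|v|+o(1),\qquad
\norm{u+T_xv}_2\to\bigl(\norm u_2^2+\norm v_2^2\bigr)^{1/2}.
\end{equation}
Indeed, if $u$ and $v$ have compact support, then $u$ and $T_xv$ have disjoint supports for large $|x|$, and both relations hold without error. The general case follows by density: replacing $u,v$ by $u',v'$ changes each side by at most $\norm{u-u'}_2+\norm{v-v'}_2$ in norm, uniformly in $x$.

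For $\psi\in\Psi$, the map $U[\psi]$ is nonexpansive by \eqref{eq:nonexpansive}, and convolution commutes with $T_x$. The first relation in \eqref{eq:apart} therefore gives
\begin{align*}
U[\psi]\bigl(u+T_xv+o(1)\bigr)&=|u*\psi+T_x(v*\psi)|+o(1)\\
&=U[\psi]u+T_xU[\psi]v+o(1).
\end{align*}
Applying this $N$ times, we get $U[p](f+T_xh)=U[p]f+T_xU[p]h+o(1)$ for each fixed $p\in\Psi^N$. By the second relation in \eqref{eq:apart},
\[
\norm{U[p](f+T_xh)}_2^2\to\norm{U[p]f}_2^2+\norm{U[p]h}_2^2 .
\]
Fatou's lemma for the sum over $p$ finishes the proof.
\end{proof}

With this lemma, the summands can be placed one at a time.

\begin{theorem}\label{thm:main}
Suppose that $\inf_{N\in\N}w_N>0$, and let $E$ be a rate. For every $g\in L^2$ and $\varepsilon>0$, there is $f\in L^2$ with
\[
\norm{f-g}_2^2=E_1+\varepsilon\qquad\text{and}\qquad W_N(f)\ge E_N\quad\text{for all }N\in\N.
\]
Moreover, the set $Y_E:=\{f\in L^2\mid W_N(f)\in\mathcal O(E_N)\}$ is meager in $L^2$, and its complement is dense.
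\end{theorem}

\begin{proof}
\textit{Step 1: The summands.} By Lemma \ref{lem:basic}, we have $0<\inf_Nw_N\le w_{jk}\le w_k^{\,j}\le1$ for all $j,k\in\N$. Letting $j\to\infty$ shows that $w_k=1$. Since $W_k$ is continuous and homogeneous, there are thus compactly supported $h_k\in L^2$ with
\begin{equation}\label{eq:summands}
\norm{h_k}_2^2=E_k-E_{k+1}+2^{-k}\varepsilon,\qquad W_k(h_k)>E_k-E_{k+1}.
\end{equation}

\textit{Step 2: Their positions.} Put $g_0:=g$. We choose $x_1,x_2,\ldots\in\R^d$ inductively so that the functions $T_{x_k}h_k$ have pairwise disjoint supports, and so that $g_k:=g_{k-1}+T_{x_k}h_k$ satisfies
\begin{equation}\label{eq:induction}
W_N(g_k)\ge E_N-E_{k+1}\qquad\text{for all }N\in\N.
\end{equation}
For $N>k$ the right-hand side is nonpositive and there is nothing to prove. In particular, \eqref{eq:induction} holds for $k=0$. Assume that it holds for $k-1$. For each of the finitely many $N\le k$, Lemma \ref{lem:translates}, Lemma \ref{lem:basic}a) and \eqref{eq:summands} give
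\begin{align*}
\liminf_{|x|\to\infty}W_N(g_{k-1}+T_xh_k)&\ge W_N(g_{k-1})+W_k(h_k)\\
&>(E_N-E_k)+(E_k-E_{k+1})=E_N-E_{k+1}.
\end{align*}
So every $x_k$ of sufficiently large norm meets both requirements.

The summands $T_{x_k}h_k$ are orthogonal, and their squared norms add up to $E_1+\varepsilon$. Hence $g_k$ converges in $L^2$ to some $f$ with $\norm{f-g}_2^2=E_1+\varepsilon$. Letting $k\to\infty$ in \eqref{eq:induction} yields $W_N(f)\ge E_N$, by continuity of $W_N$.

\textit{Step 3: Category.} Apply the first assertion to the rate $(\varepsilon\sqrt{E_N})_{N\in\N}$. It gives $f$ with $\norm{f-g}_2^2=\varepsilon(\sqrt{E_1}+1)$ and $W_N(f)/E_N\to\infty$. As $g$ and $\varepsilon$ are arbitrary, the complement of $Y_E$ is dense. Now
\[
Y_E=\bigcup_{q\in\N}\{f\in L^2\mid W_N(f)\le qE_N\text{ for all }N\in\N\},
\]
and each set in this union is closed and has dense complement. So $Y_E$ is meager.
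\end{proof}

\begin{remark}\label{rem:sharp}
The hypothesis of Theorem \ref{thm:main} is necessary. If it fails, then $w_M<1$ for some $M\in\N$, and Lemma \ref{lem:basic} gives
\[
W_N(f)\le w_M^{\lfloor N/M\rfloor}\norm f_2^2\qquad(f\in L^2,\ N\in\N).
\]
Thus, for every filter bank satisfying \eqref{eq:parseval}, energy decay is either uniformly exponential or arbitrarily slow. Also, $E_1+\varepsilon$ cannot in general be replaced by a number below $E_1$, because for $g=0$ we must have $\norm f_2^2\ge W_1(f)\ge E_1$.
\end{remark}

\section{Applications}\label{sec:applications}

\subsection{Scattering with general filters}

We begin with \cite[Theorem 2.2]{FG}. The corollary below has the same conclusion and keeps only hypotheses (i) and (vi) of that theorem.

\begin{corollary}\label{cor:general}
Let $F=(f_m)_{m\in\N_0}\subset L^2$ satisfy $C_F:=\sup_m\norm{f_m}_2^2<\infty$. Let $\delta>0$, and suppose that for each $k\in\N$ there is an index $m_k$ with $W_k(f_{m_k})\ge4\delta$. Then, for every rate $E$, there is $f_E\in L^2$ with
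\begin{enumerate}
\item[a)] $\norm{f_E}_2^2\le2C_F(1+E_1)$;
\item[b)] $\norm{f_E-f_0}_2^2\le2C_FE_1$;
\item[c)] $W_N(f_E)\ge\delta E_N$ for all $N\in\N$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $4\delta\le w_kC_F\le C_F$ for all $k$, so Theorem \ref{thm:main} applies. Use it with $g=f_0$, the rate $\frac12C_FE$ and $\varepsilon=\frac12C_FE_1$. This gives $f_E$ with $\norm{f_E-f_0}_2^2=C_FE_1$ and $W_N(f_E)\ge\frac12C_FE_N\ge2\delta E_N$, which proves b) and c). For a), use $\norm{f_E}_2^2\le2\norm{f_0}_2^2+2\norm{f_E-f_0}_2^2$.
\end{proof}

\subsection{Scattering with wavelet-like filters}

The structure of the filters enters only when we verify $\inf_Nw_N>0$. For this we follow the proof of \cite[Theorem 2.7]{FG}.

\begin{proposition}\label{prop:dilation}
Let $(A_m)_{m\in\N}\subset\GL_d(\R)$ satisfy $\sigma_{\min}(A_m)\to\infty$, and suppose that the sets $\Psi_m:=D^1_{A_m^{-1}}\Psi$ satisfy $\Psi_m\subseteq\Psi_{m+1}$ for all $m$. Then $\Psi_\infty:=\bigcup_m\Psi_m$ is a semi-discrete Parseval frame, and
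\[
\lim_{m\to\infty}W_N(D^2_{A_m}f)=\norm f_2^2\qquad(f\in L^2,\ N\in\N).
\]
In particular, $w_N=1$ for all $N$.
\end{proposition}

\begin{proof}
The Fourier transform of $D^1_{A^{-1}}\psi$ is $\widehat\psi(A^T\cdot)$. By the Riemann--Lebesgue lemma, for almost every $\xi$,
\[
\sum_{\psi\in\Psi_\infty}|\widehat\psi(\xi)|^2=\lim_{m\to\infty}\sum_{\psi\in\Psi_m}|\widehat\psi(\xi)|^2=\lim_{m\to\infty}\bigl(1-|\widehat\chi(A_m^T\xi)|^2\bigr)=1.
\]
So $\Psi_\infty$ is a Parseval frame, that is, $W_1[\Psi_\infty]=\norm{\cdot}_2^2$. By \eqref{eq:recursion}, $W_N[\Psi_\infty]=\norm{\cdot}_2^2$ for all $N$. A change of variables gives $U[\psi]D_A^2=D_A^2U[D^1_{A^{-1}}\psi]$, and $D_A^2$ is unitary. Hence, by monotone convergence,
\[
W_N(D^2_{A_m}f)=W_N[\Psi_m](f)\to W_N[\Psi_\infty](f)=\norm f_2^2.\qedhere
\]
\end{proof}

The next statement contains \cite[Corollary 2.6]{FG}. Together with Proposition \ref{prop:dilation}, it gives all of \cite[Theorem 2.7]{FG}, and the choice $A_m=A^m$ with $\sigma_{\min}(A)>1$ gives \cite[Corollary 2.8]{FG}.

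\begin{corollary}\label{cor:dilation}
Let $(A_m)_{m\in\N}\subset\GL_d(\R)$ be such that
\[
\delta:=\inf_{\norm h_2=1}\ \inf_{k\in\N}\ \limsup_{m\to\infty}W_k(D^2_{A_m}h)>0;
\]
in the setting of Proposition \ref{prop:dilation}, this holds with $\delta=1$. Let $g\in L^2$ and $C_g:=4(1+\norm g_2^2)$. Then, for every rate $E$, there is $f\in L^2$ with
\begin{enumerate}
\item[a)] $\norm f_2^2\le C_g(1+E_1)$;
\item[b)] $\norm{f-g}_2^2\le C_gE_1$;
\item[c)] $W_N(f)\ge(1+\norm g_2^2)E_N\ge\frac18\norm g_2^2\,\delta E_N$ for all $N\in\N$.
\end{enumerate}
Moreover, $Y_E$ is meager in $L^2$, and its complement is dense.
\end{corollary}

\begin{proof}
Since $D^2_{A_m}$ is unitary, $\delta\le w_k\le1$ for all $k$. Put $c:=1+\norm g_2^2$ and apply Theorem \ref{thm:main} with the rate $cE$ and $\varepsilon=cE_1$. This gives c) and $\norm{f-g}_2^2=2cE_1$, hence also $\norm f_2^2\le2c+4cE_1$. The assertion on $Y_E$ is part of Theorem \ref{thm:main}.
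\end{proof}

\subsection{Scattering with wavelets}

Let $a>1$, let $J\in\Z$, and let $G$ be a finite group of orthogonal matrices containing $-I_d$. Suppose that $\psi,\phi\in L^1(\R^d)\cap L^2(\R^d)$ are such that
\begin{equation}\label{eq:wavelets}
\chi=a^{-dJ}\phi(a^{-J}\cdot),\qquad
\Psi=\bigl\{a^{dj}\psi(a^jR^{-1}\cdot)\bigm| j\in\Z,\ j>-J,\ R\in G\bigr\}
\end{equation}
satisfy \eqref{eq:parseval}. These are the \emph{wavelet-generated} filters of \cite{FG}; they need not be bandlimited. We arrive at \cite[Corollary 4.6]{FG}.

\begin{corollary}
For wavelet-generated filters in any dimension, the conclusions of Theorem \ref{thm:main} hold, and so do those of Corollary \ref{cor:dilation} with $\delta=1$.
\end{corollary}

\begin{proof}
Take $A_m=a^mI_d$. Then $\Psi_m$ is given by \eqref{eq:wavelets} with $J+m$ in place of $J$. These sets increase with $m$, so Proposition \ref{prop:dilation} applies.
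\end{proof}

\section{Concluding remarks}

The proof divides the phenomenon into two independent parts. Dilations provide, for each finite depth, a signal that loses almost no energy up to that depth. Translations combine these signals into one that is slow at all depths simultaneously. The second part uses nothing about the filters beyond the bound $\sum_{\psi\in\Psi}\norm{f*\psi}_2^2\le\norm f_2^2$.

The resulting signals differ from those built in \cite{FG}, whose summands concentrate at the origin. In the proof of Theorem \ref{thm:main}, we may take $h_k\in C_c^\infty(\R^d)$ and, for any given $r>0$, place the support of $T_{x_k}h_k$ outside the ball of radius $r+k$ about the origin. Arbitrarily slow decay can therefore be caused by a perturbation that is infinitely differentiable and vanishes on a prescribed bounded set.

\end{document}
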